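\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\sm}{\setminus}

\title{The $k$-in-a-tree problem in triangle-free graphs:\\
small obstructions and linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Derhy, Picouleau and Trotignon described the triangle-free graphs in
which no induced tree covers four given vertices, and recognised them
in time $O(nm)$. We prove a structure theorem for any number $k$ of
vertices. Let $G$ be a connected triangle-free graph in which any two
vertices have at most $t$ common neighbors. If no induced tree covers
the $k$ vertices, then there is a set $Z$ of $O_k(t^{O(k)})$ vertices
such that every connected induced subgraph covering them has a cycle
inside $Z$. A tree or such a set is found in time
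$O_k(t^{O(k)}m+t^{O(k^2)})$. This is linear for every fixed $k$ when
the girth is at least five.

For $k=4$ we obtain time $O(m)$ whatever $t$ is. The dependence on $t$
cannot be removed from the structure theorem when $k\geq5$. It cannot
be removed from the running time when $k\geq6$, unless triangles can
be detected in quadratic time.
\end{abstract}

\section{Introduction}

The \emph{$k$-in-a-tree} problem asks whether $k$ given vertices of a
graph lie in a common induced tree. Chudnovsky and Seymour~\cite{CS}
solved it for $k=3$ and used their algorithm to detect several kinds
of induced subgraphs. Lai, Lu and Thorup~\cite{LLT} lowered the
running time to $O(m\log^2n)$. Without triangles, the cases $k=3$ and
$k=4$ are settled by the next two results.

\begin{theorem}[see \cite{DP}]\label{th:three}
Any three vertices of a connected triangle-free graph lie in an
induced tree, which can be found in time $O(m)$.
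\end{theorem}

\begin{theorem}[see \cite{DPT}]\label{th:dpt}
Four vertices of degree one of a connected triangle-free graph $G$ lie
in no induced tree if and only if $G$ is a square structure or a cubic
structure with respect to them. The tree or the structure can be found
in time $O(nm)$.
\end{theorem}

Liu and Trotignon~\cite{LT} gave a similar description, with an
$O(n^4)$-time algorithm, for $k$ vertices in graphs of girth at least
$k$. They asked whether the problem is polynomial as soon as the girth
is at least five. It is NP-complete when $k$ is part of the
input~\cite{DP}, and Gomes, dos Santos, da Silva and
Szwarcfiter~\cite{GSSS} proved it W[1]-hard with parameter $k$ in
general graphs.

Theorem~\ref{th:dpt} traces every negative answer back to one of two
small patterns. Our main result, Theorem~\ref{th:main}, is a statement
of this kind for every $k$ and every triangle-free graph. The size of
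the pattern depends only on $k$ and on the largest number $t$ of
common neighbors of two vertices, and it is polynomial in $t$. For
fixed $k$ and $t$ there are thus finitely many patterns, and we find
the tree or the pattern in \emph{linear} time. Taking $t=1$ answers
the question of Liu and Trotignon for every fixed $k$, with an
exponent that does not depend on $k$. One step of the proof is an
algorithm that finds a covering induced tree of minimum weight in any
triangle-free graph in time $n^{O(k)}$.

We also determine for which $k$ the structure theorem needs the
parameter $t$. For $k=4$ it does not, and Theorem~\ref{th:four}
improves the time in Theorem~\ref{th:dpt} to $O(m)$. In
Section~\ref{s:hard} we show that for $k\geq5$ no finite list of
patterns suffices, even if their vertices may be replaced by stable
sets as in Theorem~\ref{th:dpt}. We also show that six-in-a-tree in
bipartite graphs is at least as hard as detecting a triangle.

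Two questions remain unanswered. We do not know whether five-in-a-tree
can be solved in linear time in all triangle-free graphs. Also, the
exponent of $t$ in our running time is $O(k^2)$, while our lower bound
only excludes $o(k)$.

\subsection*{Notation}

Graphs are finite and simple, with $n$ vertices and $m$ edges. A
\emph{tree of $G$} is always induced; paths and cycles need not be. We
often identify an induced subgraph with its vertex set. For a set $A$,
we write $N(A)$ for the set of vertices outside $A$ with a neighbor in
$A$, and $N_F(A)=N(A)\cap F$. Two disjoint sets are \emph{complete} to
each other if all edges between them are present, and
\emph{anticomplete} if none is.

A graph has \emph{codegree at most $t$} if any two distinct vertices
have at most $t$ common neighbors; we always take $t\geq1$. The
notation $O_k$ hides a factor depending only on $k$. We do not try to
optimise these factors, which come in part from Ramsey's theorem.

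\section{Main results}\label{s:main}

As in~\cite{DPT}, we attach a new vertex of degree one to each vertex
to be covered, and cover the new vertices instead. This changes
neither the answer nor the bound $t$, and creates no triangle. So let
$X$ be a set of $k\geq3$ vertices of degree one, the \emph{terminals}.
A \emph{connector} is a connected induced subgraph that covers $X$. An
\emph{obstruction} is a set $Z$ with $X\subseteq Z\subseteq V(G)$ such
that every connector has a cycle with all its vertices in $Z$.

Whether $Z\supseteq X$ is an obstruction can be read from a graph on
$O(|Z|^2)$ vertices, a variant of the torso of~\cite{MR}. The
\emph{pattern} $G_Z$ is obtained from $G[Z]$ by adding a new path of
length three between every two vertices of $Z$ that have neighbors in
a common component of $G\sm Z$. It is triangle-free if $G$ is.

\begin{lemma}\label{l:pattern}
A set $Z\supseteq X$ is an obstruction if and only if no tree of $G_Z$
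covers $X$. From such a tree, a connector of $G$ with no cycle inside
$Z$ is obtained in linear time.
\end{lemma}

\begin{proof}
Let $T$ be a tree of $G_Z$ covering $X$. Then $W=T\cap Z$ induces a
forest and lies in one component of $G\sm(Z\sm W)$. This component is
the required connector. Conversely, let $H$ be a connector such that
$W=H\cap Z$ induces a forest. In $G_Z$, the set $W$ and the new paths
with both ends in $W$ form a connected graph. A minimal set of these
paths that keeps it connected gives a tree of $G_Z$.
\end{proof}

The following lemma, proved in Section~\ref{s:weight}, will be applied
to patterns.

\begin{lemma}\label{l:weight}
The following task can be carried out.
\begin{description}
\item[\normalfont\scshape Input:] a triangle-free graph with
non-negative integer weights on its vertices, and a set $X$ of $k$
vertices of arbitrary degrees.
\item[\normalfont\scshape Output:] a tree of minimum weight covering
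$X$, or the answer that no tree covers $X$.
\item[\normalfont\scshape Complexity:] $n^{O(k)}$ arithmetic
operations.
\end{description}
\end{lemma}

We now describe the vertices from which obstructions are built. A set
$Y\subseteq V(G)$ is a \emph{$d$-barrier} if there are a set $D$ of at
most $d$ vertices and a set $\Pi$ of two-element subsets of $D$ such
that a vertex outside $D$ belongs to $Y$ exactly when it is adjacent
to both vertices of some pair in $\Pi$. There is no condition on
$Y\cap D$.

Let $b,b',x,x',x''$ be distinct vertices outside a set $Y$, where
$bb'$ is an edge. We say that $Y$ \emph{exposes} the ordered edge
$(b,b')$ to $(x,x',x'')$ if the components $R,R',R''$ of
$G\sm(Y\cup\{b,b'\})$ containing $x,x',x''$ satisfy:
\begin{enumerate}
\item $R$, $R'$ and $R''$ are distinct;
\item $N(R)\cap\{b,b'\}=\{b\}$;
\item $N(R')\cap\{b,b'\}=\{b'\}$;
\item $N(R'')\cap\{b,b'\}\neq\emptyset$.
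\end{enumerate}
A vertex $b$ is \emph{critical} if some $73k$-barrier exposes some
edge $(b,b')$ to some triple of terminals. The next lemma, proved in
Section~\ref{s:remove}, says that the cycles through any other vertex
can be destroyed without creating new cycles.

\begin{lemma}\label{l:remove}
The following task can be carried out.
\begin{description}
\item[\normalfont\scshape Input:] a triangle-free graph, a set $X$ of
$k$ terminals, a connector $H$ and a vertex $b\in H\sm X$.
\item[\normalfont\scshape Output:] a connector all of whose cycles are
cycles of $H\sm b$, or the correct answer that $b$ is critical.
\item[\normalfont\scshape Complexity:] $O_k(n+m)$.
\end{description}
\end{lemma}

The codegree is used only in the last lemma, proved in
Section~\ref{s:count}.

\begin{lemma}\label{l:count}
A graph of codegree at most $t$ with $k$ terminals has $O_k(t^{O(k)})$
critical vertices.
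\end{lemma}

These lemmas give our main result.

\begin{theorem}\label{th:main}
Let $G$ be a connected triangle-free graph of codegree at most $t$,
and let $X$ be a set of $k$ terminals. Exactly one of the following
holds:
\begin{itemize}
\item[(1)] $G$ has an obstruction of size $O_k(t^{O(k)})$;
\item[(2)] a tree of $G$ covers $X$.
\end{itemize}
A deterministic algorithm finds such an obstruction or such a tree in
time $O_k(t^{O(k)}m+t^{O(k^2)})$.
\end{theorem}

\begin{proof}
A tree covering $X$ is a connector without cycles, so (1) and (2)
exclude each other. The algorithm keeps a set $Z$ consisting of $X$
and of critical vertices. Initially $Z=X$.

\medskip\noindent\textbf{First step:} build $G_Z$ and apply
Lemma~\ref{l:weight} to it, with unit weights. If there is no tree,
then $Z$ is an obstruction by Lemma~\ref{l:pattern}, and we output it.
Otherwise we get a connector $H$ of $G$ with no cycle inside $Z$. By
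Claim~\ref{c:reduced} below, we can delete vertices from $H$ in time
$O_k(m)$ so that at most $9k$ of its vertices lie on cycles.

\medskip\noindent\textbf{Second step:} if $H$ is a tree, output it.
Otherwise choose a vertex $b\notin Z$ on a cycle of $H$ and apply
Lemma~\ref{l:remove}. If $b$ is declared critical, add it to $Z$ and
return to the first step. If a connector is returned, call it $H$ and
repeat the second step. The new connector still has no cycle inside
$Z$, and fewer of its vertices lie on cycles. So there are at most
$9k$ consecutive repetitions.

\medskip\noindent\textbf{Complexity analysis:} by Lemma~\ref{l:count},
$|Z|$ never exceeds a bound $z=O_k(t^{O(k)})$. Hence the first step is
run at most $z$ times. Each time, building $G_Z$ costs $O(zm)$,
Lemma~\ref{l:weight} costs $z^{O(k)}$, and the rest of the two steps
costs $O_k(m)$.
\end{proof}

For four terminals $x_1,\dots,x_4$, we recall the two structures
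of~\cite{DPT}. Both are partitions of $V(G)$, some of whose parts may
be empty. Both have parts $A_i,S_i$ for $i=1,\dots,4$, where $A_i$ is
connected and contains $x_i$, and $S_i=N(A_i)$ is non-empty and
stable. We write $A=\bigcup A_i$, and similarly for other letters.
\begin{itemize}
\item A \emph{square structure} has one more part $R$. Each $S_i$ is
complete to $S_{i+1}$ and anticomplete to $S_{i+2}$, with subscripts
modulo~4.
\item A \emph{cubic structure} has further parts $B_1,\dots,B_4$,
$T_1,\dots,T_4$ and $R$. The sets $S$ and $T$ are stable, and at most
one $T_i$ is empty. Each $T_i$ is anticomplete to $S_i$ and complete
to $S\sm S_i$. Finally, $N(B_i)\subseteq S_i\cup(T\sm T_i)$ and
$N(R)\subseteq T$.
\end{itemize}
In both cases a connector meets every $S_i$. In a cubic structure it
also meets every $T\sm T_i$, and hence two of the sets $T_i$. So in
both cases it contains a square.

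\begin{theorem}\label{th:four}
Given a connected triangle-free graph with four terminals, one can
find in time $O(m)$ either a tree covering them, or a square or cubic
structure for some ordering of them.
\end{theorem}

The proof is in Section~\ref{s:four}.

\section{Proof of Lemma~\ref{l:weight}}\label{s:weight}

We start with two claims that are used throughout the paper. Let $P$
be a set of $p\geq1$ vertices. An induced subgraph $F\supseteq P$ is
\emph{$P$-reduced} if every vertex of $F\sm P$ is a cut vertex of its
component. Each component of $F$ then meets $P$. The \emph{core}
$K(F)$ consists of $P$ and of the vertices of degree at least three in
$F$. We put
\[
D(F)=K(F)\cup N_F(K(F)),\qquad D^+(F)=D(F)\cup N_F(D(F)).
\]

\begin{claim}\label{c:reduced}
Every connected graph $H\supseteq P$ has a connected $P$-reduced
subgraph, which can be found in time $O(p^2(n+m))$. Every $P$-reduced
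graph $F$ has the following properties.
\begin{itemize}
\item[(a)] If $w$ is a cut vertex of a component $F_0$ of $F$, then
every component of $F_0\sm w$ meets $P$.
\item[(b)] Every cycle of $F$ lies in $K(F)$.
\item[(c)] All degrees in $F$ are at most $p$, $|D(F)|\leq9p$ and
$|D^+(F)|\leq18p$.
\end{itemize}
\end{claim}

\begin{proof}
Take a breadth first search tree of $H$ rooted in $P$, and start with
the root alone. For each vertex of $P$ not yet taken, walk towards the
root until the first vertex with a neighbor among the vertices already
taken, and add this path. The added paths are shortest paths of $H$,
so a vertex has at most three neighbors on each. Only the last vertex
of a path has neighbors among those taken earlier. The resulting
connected induced subgraph thus satisfies $|E|-|V|\leq3p^2$.

Now alternate two operations: delete vertices of degree one outside
$P$ as long as there are any; then delete one non-cut vertex outside
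$P$, and stop if there is none. Each round takes linear time, and each
round except the last decreases $|E|-|V|$. This proves the first
assertion.

Every component of $F_0\sm w$ contains a non-cut vertex of $F_0$,
which gives (a). A cut vertex on a cycle has degree at least three,
which gives (b). The edges at a vertex $v$ extend to a spanning tree
of its component. This tree has at least $\deg_F(v)$ leaves, and they
are non-cut vertices, so $\deg_F(v)\leq p$.

For each component with at least one edge, consider the incidence tree
between its vertices and its blocks. Its leaves are in $P$. So, over
all these trees, the degrees of the nodes of degree at least three add
up to at most $3p$. To a vertex lying in $\delta\geq3$ blocks, charge
itself and its neighbors across bridges. To a block with $\delta\geq3$
vertices, charge these vertices and, for each of them that lies in
only two blocks, its neighbor across a bridge if it has one. Each
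charge is at most $2\delta$. All vertices of degree at least three in
$F$ and all their neighbors have been charged, so there are at most
$6p$ of them. The other vertices of $P$ and their neighbors number at
most $3p$. Hence $|D(F)|\leq9p$. Finally, a vertex of $D(F)$ has at
most one neighbor in $F\sm D(F)$.
\end{proof}

Let $Y(F)$ be the set of vertices outside $F$ that have two neighbors
in $D(F)$ belonging to the same component of $F$. These are the only
vertices that can prevent us from joining components. The underlying
idea, that a new cycle can be broken at a vertex of degree two,
appears in~\cite[Lemma~2.2]{LT}.

\begin{claim}\label{c:join}
Let $F$ be a $P$-reduced subgraph of a triangle-free graph $G$.
Suppose that two components of $F$ lie in the same component of
$G\sm Y(F)$. Then in time $O(p^2(n+m))$ one can find a $P$-reduced
subgraph $F'$ with fewer components, such that every cycle of $F'$ is
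a cycle of $F$, and vertices of $P$ connected in $F$ are connected in
$F'$.
\end{claim}

\begin{proof}
By one search from each component of $F$, find a shortest path of
$G\sm Y(F)$ between two different components, say from $F_1$ to $F_2$.
Its interior $q_1,\dots,q_r$ is a non-empty induced path outside $F$.
Suppose that $q_i$ has a neighbor in a component $F_0$ of $F$. By
minimality, $F_0\neq F_1$ implies $i=r$, and $F_0\neq F_2$ implies
$i=1$. So for each $F_0$, at most one $q_i$ has neighbors in $F_0$.

Let $H$ be induced by $q_1,\dots,q_r$ and the components in which they
have neighbors. Let $H'$ be a connected $(P\cap H)$-reduced subgraph
of $H$. Let $F'$ consist of $H'$ and the remaining components of $F$.
Only the assertion about cycles needs a proof.

A cycle of $H'$ that is not in $F$ passes through some $q=q_i$ and
lies in $F_0\cup\{q\}$ for some component $F_0$. Take a shortest such
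cycle $q,a,\dots,a',q$. Since $G$ is triangle-free, the path
$a,\dots,a'$ has interior vertices. They are not adjacent to $q$, so
all their neighbors in $H'$ are in $F_0$. They belong to the core of
$H'$ by Claim~\ref{c:reduced}(b), and therefore to $K(F)$. Hence
$a,a'\in D(F)$ and $q\in Y(F)$, a contradiction.
\end{proof}

We can now prove Lemma~\ref{l:weight}. Replace the weight $w_i$ of the
$i$th vertex by $2^{n+1}w_i+2^i$. Weights are now positive, distinct
sets have distinct weights, and an optimum for the new weights is an
optimum for the old ones. Suppose that a tree covers $X$, and let $T$
be the lightest one. It is $X$-reduced. It is the union of fewer than
$2k$ \emph{segments}, that is, paths with ends in $K(T)$ and interior
outside $K(T)$.

\begin{claim}
Each segment $S$ is the lightest path of $G\sm Y(T)$ between its ends.
\end{claim}

\begin{proof}
Suppose that such a path $Q$ is lighter than $S$. Then $S$ has
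interior vertices, and deleting them from $T$ leaves two components,
both meeting $X$. Together with $Q$, they induce a connected graph
$G'$ lighter than $T$. Reduce the two components to obtain an
$X$-reduced forest $F\subseteq T$ with two components. We have
$D(F)\subseteq D(T)$, so no vertex of $Q\sm T$ is in $Y(F)$. No vertex
of $T$ is in $Y(F)$ either, as $T$ has no cycle. So
Claim~\ref{c:join}, applied in $G'$, gives a tree that covers $X$ and
is lighter than $T$, a contradiction.
\end{proof}

The set $Y(T)$ consists of the vertices outside $D^+(T)$ with two
neighbors in $D(T)$. We try all $n^{O(k)}$ possibilities for $D(T)$,
for $D^+(T)$ and for the list of ends of segments. For each of them we
compute the lightest paths described in the claim, and test whether
their union induces a tree covering $X$. One of the trials produces
$T$, so we output the lightest tree found, if any. This proves
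Lemma~\ref{l:weight}.

\section{Proof of Lemma~\ref{l:remove}}\label{s:remove}

The basic operation deletes a vertex of a connector and joins the
pieces as far as possible. Let $H$ be an $X$-reduced connector of a
triangle-free graph $G$, and let $b\in H\sm X$. Put $P=X\cup N_H(b)$,
so that $|P|\leq2k$. Each component of $H\sm b$ contains a neighbor of
$b$ and, by Claim~\ref{c:reduced}(a), a terminal. Reduce each
component with respect to its vertices in $P$. Then apply
Claim~\ref{c:join} in $G\sm b$ as long as possible, which is fewer
than $k$ times. Let $F$ be the final $P$-reduced graph and let
$Y=Y(F)\sm\{b\}$. We say that $(F,Y)$ is obtained by \emph{opening $H$
at $b$ in $G$}. This takes time $O_k(n+m)$, and by construction:
\begin{itemize}
\item[(i)] every cycle of $F$ is a cycle of $H\sm b$;
\item[(ii)] vertices of $P$ connected in $H\sm b$ are connected in
$F$, so each component of $F$ contains a terminal and a neighbor
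of~$b$;
\item[(iii)] distinct components of $F$ lie in distinct components of
$G\sm(Y\cup\{b\})$.
\end{itemize}

Now let $H$ and $b$ be the input of the lemma. We first make $H$
$X$-reduced. If this deletes $b$, we are done. Otherwise, open $H$ at
$b$ in $G$ to get $(F_1,Y_1)$. If $F_1$ is connected, we output it.

So suppose it is not, and put $G_1=G\sm Y_1$. By (ii) and (iii), at
least two components of $G_1\sm b$ contain terminals. Let $H_1$ be an
$X$-reduced connector inside $F_1\cup\{b\}$. We maintain the following
property: $H_1$ is an $X$-reduced connector of $G_1$, and each of its
cycles that avoids $b$ is a cycle of $H\sm b$.

If no cycle of $H_1$ passes through $b$, we output $H_1$. Otherwise
let $C$ be such a cycle and let $b'$ be a neighbor of $b$ along $C$.
Terminals have degree one, so $C$ contains none. Open $H_1$ at $b'$ in
$G_1$ to get $(F_2,Y_2)$. If $F_2$ is connected, replace $H_1$ by an
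$X$-reduced connector inside $F_2$ and repeat. By (i), the property is
preserved and the set of vertices on cycles of $H_1$ shrinks. So this
happens at most $9k$ times. If $F_2$ is not connected, we answer that
$b$ is critical. The two claims below justify this answer. Put
$Y=Y_1\cup Y_2$.

\begin{claim}
$Y$ is a $73k$-barrier.
\end{claim}

\begin{proof}
Let $D=D^+(F_1)\cup D^+(F_2)\cup\{b,b'\}$, so that $|D|\leq72k+2$. Let
$\Pi$ consist, for $i=1,2$, of the pairs of vertices of $D(F_i)$ lying
in one component of $F_i$. Each vertex of $Y$ is adjacent to both
vertices of such a pair. Conversely, let $v\notin D$ be adjacent to
both vertices of a pair coming from $F_i$. Then $v\notin F_i$, because
$v\notin D^+(F_i)$. Hence $v\in Y_1$ if $i=1$, and $v\in Y_1\cup Y_2$
if $i=2$.
\end{proof}

\begin{claim}
$Y$ exposes $(b,b')$ to a triple of terminals.
\end{claim}

\begin{proof}
Note that $b\in F_2$, since $b\in N_{H_1}(b')$. Let $x$ be a terminal
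in a component of $G_1\sm b$ that does not contain $b'$. Let $x'$ be a
terminal in a component of $F_2$ that does not contain $b$.

Take $w\in C\sm\{b,b'\}$. It is a cut vertex of $H_1$, so some
component of $H_1\sm w$ is disjoint from $C$, and this component
contains a terminal $x''$. Going through $w$ and then along $C$, we
can join $x''$ to $b'$ in $H_1\sm b$, and to $b$ in $H_1\sm b'$. By
(ii), $x''$ and $b$ lie in the same component of $F_2$.

Let $R,R',R''$ be the components of $G\sm(Y\cup\{b,b'\})$ containing
$x,x',x''$. The set $F_2\cup\{b'\}$ is connected, avoids $Y$ and
contains $X\cup\{b,b'\}$. So each of $R,R',R''$ contains a neighbor of
$b$ or of $b'$. Now $R$ lies in a component of $G_1\sm b$ that
contains neither $b'$ nor $x''$. Thus $N(R)\cap\{b,b'\}=\{b\}$ and
$R\neq R''$. By (iii), $R'$ lies in a component of
$G_1\sm(Y_2\cup\{b'\})$ that contains neither $b$ nor $x''$. Thus
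$N(R')\cap\{b,b'\}=\{b'\}$ and $R'\neq R''$. It also follows that
$R\neq R'$.
\end{proof}

This proves Lemma~\ref{l:remove}.

\section{Proof of Lemma~\ref{l:count}}\label{s:count}

We first count the edges exposed by small sets. For non-adjacent
vertices $x,y$, an \emph{$x$--$y$ separator} is a set
$W\subseteq V(G)\sm\{x,y\}$ meeting every path from $x$ to $y$. Its
\emph{side} is the component of $G\sm W$ containing $x$. It is
\emph{important} if it is inclusion-wise minimal and no separator of
size at most $|W|$ has a side strictly containing that of $W$.

\begin{theorem}[see \cite{CLL} and {\cite[Lemma~3.9]{MR}}]
\label{th:imp}
There are at most $4^c$ important $x$--$y$ separators of size at most
$c$.
\end{theorem}

The next consequence is a form of the known anti-isolation argument,
see~\cite{PW}.

\begin{claim}\label{c:anti}
Let $S$ be a set of vertices and let $x\notin S$. At most $c4^c$
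vertices $v\in S$ belong to $N(R)$ for some connected set $R$ with
$x\in R$, $R\cap S=\emptyset$ and $|N(R)|\leq c$.
\end{claim}

\begin{proof}
Add a vertex $y$ with neighborhood $S$. Given $v$ and $R$, the set
$N(R)$ is an $x$--$y$ separator with side $R$. Among the sides of
separators of size at most $c$, take a maximal one $R^*$ containing
$R$. Then $N(R^*)$ is an important separator of size at most $c$. It
contains $v$, since $R^*$ avoids $S$. Now apply Theorem~\ref{th:imp}.
\end{proof}

\begin{claim}\label{c:small}
There is a function $g$ such that, for any three vertices $x,x',x''$
of any graph, at most $g(c)$ ordered edges are exposed to $(x,x',x'')$
by sets of size at most $c$.
\end{claim}

\begin{proof}
Put $\mu=(c+2)4^{c+2}$. For each exposed edge fix an exposing set, and
hence components $R,R',R''$, each with at most $c+2$ neighbors. If
$(b,b')$ is exposed, then $R'$ avoids $N(b)$ and $b'\in N(R')$. By
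Claim~\ref{c:anti}, applied to $x'$ and $S=N(b)$, at most $\mu$
exposed edges start at a given vertex $b$. Using $R$ instead, at most
$\mu$ of them end at a given vertex.

It remains to bound the size of a family of pairwise disjoint exposed
edges $e_i$, with components $R_i,R'_i,R''_i$. The edge $e_j$ meets at
most one of the three components of $e_i$, and $e_i$ meets at most one
of those of $e_j$. So for at least one of $x,x',x''$, each of the two
edges avoids the component that the other assigns to this vertex.
Color the pair $\{i,j\}$ with such a vertex.

Suppose that all pairs among $\mu+1$ indices have the same color, and
let $S$ be the union of the corresponding edges. For each of these
indices $i$, the component of that color avoids $S$ and has a neighbor
in $e_i$. This contradicts Claim~\ref{c:anti}. By Ramsey's theorem,
the size of the family is bounded in terms of $\mu$.
\end{proof}

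A $d$-barrier has at most $d+d^2t$ vertices, so Claim~\ref{c:small}
already bounds the number of critical vertices in terms of $k$ and
$t$. To get a polynomial in $t$, we shall shrink many barriers at once
to size $O(k)$. The selection below follows the proof of the sunflower
lemma of Erd\H{o}s and Rado~\cite{ER}. Put
\[
d=73k+5,\qquad c=d+d^2t,\qquad M=g(2d)+1,\qquad
\varepsilon=\frac1{2cdM}.
\]
Fix a triple $(x,x',x'')$ of terminals. We show that fewer than
$2^{d^2+1}\varepsilon^{-3d}=O_k(t^{3d})$ ordered edges are exposed to
it by $73k$-barriers. There are at most $k^3$ triples, so the lemma
will follow.

Suppose that we have at least this many distinct ordered edges $e_i$,
$i\in I$, exposed by barriers $Y_i$ defined by $D_i$ and $\Pi_i$. Add
$x,x',x''$ and the ends of $e_i$ to $D_i$; this preserves the defining
property of the barrier. List $D_i$ as $v^i_1,\dots,v^i_d$, with
repetitions if needed, so that $e_i=(v^i_1,v^i_2)$. After keeping a
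fraction at least $2^{-d^2}$ of the indices, we may assume that the
two sets
\[
\Pi=\bigl\{\{a,a'\}:\{v^i_a,v^i_{a'}\}\in\Pi_i\bigr\}
\quad\mbox{and}\quad \{a:v^i_a\in Y_i\}
\]
do not depend on $i$. Put $L_i=D_i\cup Y_i$, so that $|L_i|\leq c$.

A \emph{test} on a vertex $u$ is one of the $2d$ statements
``$u=v^i_a$'' and ``$u$ is adjacent to $v^i_a$'', viewed as a property
of $i$. It is \emph{universal} if it holds for all $i\in I$, and
\emph{rare} if it holds for fewer than $\varepsilon|I|$ indices. A
position $a$ is \emph{constant} if $v^i_a$ does not depend on
$i\in I$.

\begin{claim}
We may replace $I$ by a subset of size at least two for which every
test is universal or rare.
\end{claim}

\begin{proof}
As long as some test is neither, keep only the indices for which it
holds. Use an equality test whenever one is available. For a given
position $a$, at most one equality test is used, since $a$ is constant
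afterwards. Once two adjacency tests have been used for $a$, the
vertex $v^i_a$ is a common neighbor of two fixed distinct vertices, so
it takes at most $t$ values. As $\varepsilon\leq1/t$, from then on
either $a$ is constant or an equality test is available. So no third
adjacency test is used for $a$. There are thus at most $3d$ steps, and
each keeps a fraction at least $\varepsilon$ of the indices.
\end{proof}

Let $D_0$ be the set of vertices at constant positions. Let $L_0$
consist of $D_0$ and of the vertices $u$ such that, for some
$\{a,a'\}\in\Pi$, both adjacency tests of $u$ at $a$ and $a'$ are
universal. Then $L_0\subseteq L_i$ for all $i$. If $u\notin L_0$, then
$u\in L_i$ requires a rare test on $u$ to hold for $i$. So $u$ belongs
to fewer than $2d\varepsilon|I|$ of the sets $L_i$.

\begin{claim}
There are $M$ indices $i$ such that the sets $L_i\sm L_0$ are pairwise
disjoint, and $v^i_a\notin L_0$ whenever $a$ is not constant.
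\end{claim}

\begin{proof}
The second condition fails for fewer than $cd\varepsilon|I|$ indices.
Choose greedily among the others. Since the edges $e_i$ are distinct,
some position is not constant, so $L_i\sm L_0$ is non-empty for each
chosen $i$. This set meets fewer than $2cd\varepsilon|I|$ sets $L_j$,
including $L_i$ itself, and we discard their indices. As
$cd\varepsilon+2cd\varepsilon(M-1)<1$, we can make $M$ choices.
\end{proof}

Keep only these $M$ indices. For each of them $D_i\cap L_0=D_0$, and
hence $L_0\sm D_0\subseteq Y_i$. Since $Y_i\cap D_0$ does not depend
on $i$, neither does $Y_0=Y_i\cap L_0$.

A vertex of $Y_i\sm(L_0\cup D_i)$ is adjacent to $v^i_a$ and
$v^i_{a'}$ for some $\{a,a'\}\in\Pi$, where $a$ and $a'$ are not both
constant. So it has a neighbor in $D_i\sm L_0$. We can therefore
partition $Y_i\sm(L_0\cup D_i)$ into at most $d$ \emph{groups}, each
with a common neighbor in $D_i\sm L_0$. Groups are pairwise disjoint
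and avoid every $D_j$. Let $G^*$ be obtained from $G\sm Y_0$ by
identifying each group, for every $i$, to a single vertex. The image
$Y_i^*$ of $Y_i\sm Y_0$ has at most $2d$ vertices.

Fix $i$. The groups of index $i$ lie inside $Y_i$. A group of index
$j\neq i$ forms, with its common neighbor, a connected subset of
$L_j\sm L_0$. This subset avoids $L_i$, so it lies in one component of
$G\sm(Y_i\cup e_i)$. Hence $G^*\sm(Y_i^*\cup e_i)$ arises from
$G\sm(Y_i\cup e_i)$ by identifications inside components. These
neither merge components nor change which ends of $e_i$ have neighbors
in them. So $Y_i^*$ exposes $e_i$ to $(x,x',x'')$ in $G^*$.

We have found $M>g(2d)$ edges of $G^*$ exposed by sets of size at most
$2d$, contrary to Claim~\ref{c:small}. This proves
Lemma~\ref{l:count}.

\section{Proof of Theorem~\ref{th:four}}\label{s:four}

Following~\cite{DPT}, we grow a square structure and then, if needed,
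a cubic one, and our case analysis is close to theirs. The gain comes
from the order of insertion. We only insert vertices that have a
neighbor in $A$, and leave $B$ and $R$ empty until the end. Then no
search is needed when a vertex is inserted.

Compute an $X$-reduced connector $H$, and output it if it is a tree.
Otherwise take a cycle $C$ of $H$. For each $w\in C$, choose a
component of $H\sm w$ disjoint from $C$. These components are pairwise
disjoint and anticomplete, and each contains a terminal. So $C$ is a
square. Its vertices and the four components give sets $S_i$ and $A_i$
that form a square structure on their union.

Vertices outside the current structure are \emph{free}. A \emph{leg}
of a vertex $u\notin A_i$ with a neighbor in $A_i$ is an induced path
from $u$ to $x_i$ inside $A_i\cup\{u\}$.

Let $v$ be a free vertex with a neighbor in $A$. Let $I$ be the set of
$i$ such that $v$ has a neighbor in $A_i$; by symmetry $1\in I$.
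Choose $s_i\in S_i$, adjacent to $v$ if possible, and put
$J=I\cup\{i:vs_i\in E(G)\}$. Consider a set $W$ made of $v$, of some
of the $s_i$, and possibly of vertices of $T$. It is \emph{good} if it
contains $s_i$ for all $i\notin I$, and $G[W]$ becomes a tree once $v$
is made adjacent to every $s_i\in W$ with $i\in I$.

A good set gives a tree covering $X$ in time $O(m)$. Indeed, for
$i\notin I$ add a leg of $s_i$. For $i\in I$ with $s_i\notin W$, add a
leg of $v$ in $A_i$. For $i\in I$ with $s_i\in W$, add a tree of
$G[A_i\cup\{v,s_i\}]$ covering $v,s_i,x_i$, given by
Theorem~\ref{th:three}; it plays the role of the edge $vs_i$. So the
algorithm stops whenever it finds a good set.

\medskip\noindent\textbf{First step: the square.} As long as a free
vertex $v$ has a neighbor in $A$, we treat it as follows, up to
symmetry.
\begin{itemize}
\item If $J=\{1\}$, put $v$ in $A_1$.
\item If $|J|=2$, then $\{v,s_2,s_3,s_4\}$ is good.
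\item Let $|J|=4$. If $3\in I$, then $\{v,s_2,s_4\}$ is good.
Otherwise $vs_3$ is an edge, so $vs_2$ and $vs_4$ are not. Then
$2,4\in I$ and $\{v,s_3\}$ is good.
\item Let $J=\{1,2,4\}$. If $2\in I$, then $\{v,s_3,s_4\}$ is good,
and the case $4\in I$ is symmetric. So let $I=\{1\}$. If $v$ has a
non-neighbor in $S_2$ or $S_4$, take it as $s_2$ or $s_4$; then
$\{v,s_2,s_3,s_4\}$ is good. Otherwise $v$ is complete to
$S_2\cup S_4$, hence anticomplete to $S_1\cup S_3$, and we put it in
$S_1$.
\item Let $J=\{1,2,3\}$. If $2\in I$, then $\{v,s_3,s_4\}$ is good.
Otherwise $vs_2$ is an edge, $v$ has no neighbor in $S_1\cup S_3$, and
$I=\{1,3\}$. We go to the second step.
\end{itemize}
When no free vertex has a neighbor in $A$, we put all free vertices in
$R$ and output the square structure.

\medskip\noindent\textbf{Second step: the cube.} Let $P_1,P_3$ be legs
of $v$ in $A_1,A_3$, with second vertices $a_1,a_3$. Let $P_2,P_4$ be
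legs of $s_2,s_4$. If $s_1$ has no neighbor in $P_1$, then $s_1$ and
the four legs induce a tree covering $X$. Suppose that $s_1$ has a
neighbor in $P_1$ other than $a_1$, and let $a$ be the one nearest to
$x_1$. Then the same set induces such a tree after the vertices of
$P_1$ strictly between $v$ and $a$ are deleted.

So we may assume that $a_1$ is the only neighbor of $s_1$ in $P_1$,
and likewise that $a_3$ is the only neighbor of $s_3$ in $P_3$. In
particular $a_1$ and $a_3$ are not terminals. We restart from the
cubic structure in which
\begin{align*}
(S_1,S_2,S_3,S_4)&=(\{a_1\},\{s_2\},\{a_3\},\{s_4\}),\\
(T_1,T_2,T_3,T_4)&=(\{s_3\},\emptyset,\{s_1\},\{v\}),
\end{align*}
and $A_i=P_i\sm(S\cup T)$. All other vertices become free. Write
$T_i=\{u_i\}$ when $T_i\neq\emptyset$; below we use only that at most
one $T_i$ is empty. As long as a free vertex $v$ has a neighbor in
$A$, define $I$, $J$ and the $s_i$ as before, with $1\in I$ by
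symmetry.
\begin{itemize}
\item If $|J|=4$, then $\{v\}\cup\{s_i:i\notin I\}$ is good.
\item Let $|J|\in\{2,3\}$. Choose $j\in J$ with $T_j\neq\emptyset$,
and with $j\neq1$ if $|J|=3$. Let $W=\{v,u_j\}\cup\{s_i:i\notin I\}$.
Every $s_i\in W$ is adjacent to $v$ or $u_j$. At most one is adjacent
to both, and in that case $vu_j$ is not an edge. So $W$ is good if it
is connected. If it is not, then $J\sm\{j\}\subseteq I$, and adding
$s_l$ for one $l\in J\sm\{j\}$ makes it good.
\item Let $J=\{1\}$. If $v$ has a neighbor in $T_1$, then
$\{v,u_1,s_2,s_3,s_4\}$ is good. If $v$ has a neighbor $u_j$ and a
non-neighbor $u_l$ in $T\sm T_1$, then $\{v,u_j,u_l,s_2,s_3,s_4\}$ is
good. Otherwise, either $N_T(v)=\emptyset$ and we put $v$ in $A_1$, or
$N_T(v)=T\sm T_1$ and we put $v$ in $S_1$. In the last case $S$ stays
stable because $G$ is triangle-free.
\end{itemize}

\medskip\noindent\textbf{Third step: the remaining vertices.} Now no
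free vertex has a neighbor in $A$. For each $i$, put in $T_i$ all free
vertices that are anticomplete to $S_i$ and complete to $S\sm S_i$.
Any two vertices of $T$ have a common neighbor, so $T$ stays stable.

Call a path of free vertices \emph{crossing} if, for some $i$, one end
has a neighbor in $S_i$ and the other has a neighbor in
$T_i\cup(S\sm S_i)$. The path may be a single vertex. Suppose that
there is no crossing path. Put each component of the free vertices in
$B_i$ if it has a neighbor in $S_i$, and in $R$ if it has none in $S$.
This gives a cubic structure on $V(G)$, which we output.

Otherwise let $Q$ be a shortest crossing path. In each case below, we
find vertices $s_l\in S_l$, $l=1,\dots,4$, that induce a tree together
with $Q$ and at most one vertex of $T$. Adding their legs gives a tree
covering $X$. If $Q$ is one vertex with neighbors in all four sets
$S_l$, this is immediate, so assume it is not.

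Suppose first that the ends of $Q$ have neighbors $s_i\in S_i$ and
$s_j\in S_j$, where $i\neq j$. We can arrange that each of the other
two sets $S_l$ has a vertex $s_l$ with no neighbor in $Q$. If
$|Q|\geq2$, this follows from minimality. If $Q$ is one vertex with
neighbors in three of the sets, then it is not complete to all three,
since it was not put in $T$. We then choose $i,j$ so that it has a
non-neighbor in the third.

By minimality, $s_i$ and $s_j$ have only one neighbor each in $Q$. One
of $T_i,T_j$ is non-empty, say $u\in T_i$. By minimality again, a
neighbor of $u$ in $Q$ could only be the end adjacent to $s_j$, and
this would give a triangle. So $Q\cup\{u,s_1,\dots,s_4\}$ induces a
tree.

In the remaining case, the ends of $Q$ have neighbors $s_i\in S_i$ and
$u\in T_i$, each with only one neighbor in $Q$. A vertex of $Q$ with a
neighbor in $S\sm S_i$ could only be the end adjacent to $u$, and this
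would give a triangle. So $Q\cup\{u,s_1,\dots,s_4\}$ induces a tree
for any choice of the other $s_l$.

\medskip\noindent\textbf{Complexity analysis:} in the first two steps
we keep the sizes of the parts, and a queue of the free vertices with
a neighbor in $A$. Deciding which case applies to $v$, and inserting
$v$, takes time $O(\deg v)$. Each vertex is treated at most once per
step. Any outcome other than an insertion ends the step and costs
$O(m)$. The third step uses a bounded number of breadth first
searches. This proves Theorem~\ref{th:four}.

\section{Lower bounds}\label{s:hard}

In the constructions below we name the vertices to be covered; a
terminal is then attached to each of them. Attaching more terminals to
one of them extends each construction to larger $k$.

Call a partition of $V(G)$ \emph{certifying} if every connector has a
cycle each of whose edges joins two parts that are complete to each
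other. A square or cubic structure gives a certifying partition with
at most nine parts: the sets $S_i$, the sets $T_i$, and the rest. An
obstruction $Z$ gives one with at most $|Z|+1$ parts. So the next
theorem shows that Theorem~\ref{th:dpt} has no analogue for five
terminals, and that $t$ is needed in Theorem~\ref{th:main}(1).

\begin{theorem}
For every $r\geq2$, there is a connected triangle-free graph on
$3r+10$ vertices with five terminals, such that no tree covers the
terminals and every certifying partition has at least $r$ parts.
\end{theorem}

\begin{proof}
Take vertices $a_i,b_i,u_i$ for $i=1,\dots,r$, and five vertices
$y,y',c,c',z$ to be covered. Join $y$ and $c$ to all $a_i$, and join
$y'$ and $c'$ to all $b_i$. Join $u_i$ to $a_i$, $b_i$ and $z$. Add
the edge $cc'$, and the edges $a_ib_j$ for $i\neq j$. Each $a_i$ and
each $b_i$ has a stable neighborhood, and the other vertices induce a
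forest. So there is no triangle.

A tree covering the five vertices contains some $a_i$, in order to
reach $y$. It contains only one, as two would form a square with $y$
and $c$. Likewise it contains exactly one $b_j$. We have $i=j$, since
otherwise $a_icc'b_j$ is a square. To reach $z$ the tree must contain
$u_i$, and then it contains the cycle $u_ia_icc'b_i$, a contradiction.

In a partition with fewer than $r$ parts, some $b_i$ and $b_j$ with
$i\neq j$ lie in the same part. The set $\{y,y',c,c',z,a_i,b_j,u_i\}$,
with the terminals, induces a connector whose only cycle is
$a_icc'b_j$. The parts of $a_i$ and $b_j$ are not complete to each
other, because $a_ib_i$ is not an edge. So the partition is not
certifying.
\end{proof}

We turn to running times. The reductions adapt the one
in~\cite{GSSS}. To our knowledge, no algorithm detects a triangle in
an $N$-vertex graph in time $O(N^2)$.

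\begin{theorem}
\begin{itemize}
\item[(1)] If six-in-a-tree in bipartite graphs, or four-in-a-tree in
general graphs, can be solved in time $O(n^2)$, then a triangle in an
$N$-vertex graph can be detected in time $O(N^2)$.
\item[(2)] In bipartite graphs, $k$-in-a-tree is W[1]-hard with
parameter $k$. Under the Exponential Time Hypothesis, it cannot be
solved there in time $f(k)n^{o(k)}$ for any computable function $f$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Gamma$ be a graph on $N$ vertices. Take stable sets
$V_1,\dots,V_r$ and $V'_1,\dots,V'_r$, each a copy of $V(\Gamma)$. Add
adjacent vertices $c$ and $c'$, with $c$ complete to all $V_i$ and
$c'$ complete to all $V'_j$. For each of the $2r$ sets, add a vertex
whose neighborhood is this set. These $2r+2$ new vertices are to be
covered. Whatever edges we put between the sets $V_i$ and the sets
$V'_j$, the graph is bipartite, and each such edge forms a square with
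$c$ and $c'$. So a covering tree exists if and only if some stable set
has one vertex in each of the $2r$ sets.

For (1), take $r=2$. Make $u\in V_1$ and $v\in V'_1$ non-adjacent
exactly when $u=v$. For the other three pairs $(i,j)$, make $u\in V_i$
and $v\in V'_j$ non-adjacent exactly when $uv\in E(\Gamma)$. The
stable sets above then correspond to triangles of $\Gamma$, and the
graph has $O(N)$ vertices.

For general graphs, take only three stable copies $V_1,V_2,V_3$, and
join $u,v$ in different copies exactly when $uv\notin E(\Gamma)$. Add
four vertices to be covered, with neighborhoods $V_1$, $V_2$, $V_3$
and $V_1\cup V_2\cup V_3$. Again a covering tree exists if and only if
$\Gamma$ has a triangle.

For (2), make $u\in V_i$ and $v\in V'_j$ non-adjacent exactly when
either $i=j$ and $u=v$, or $i\neq j$ and $uv\in E(\Gamma)$. The stable
sets above correspond to cliques of size $r$ in $\Gamma$. Detecting
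such a clique is W[1]-hard, and under the Exponential Time Hypothesis
it cannot be done in time $f(r)N^{o(r)}$, see~\cite{CHKX}.
\end{proof}

By (1), extending the running time of Theorem~\ref{th:four} to six
terminals, or to graphs with triangles, would give quadratic triangle
detection. By (2), under the Exponential Time Hypothesis, the exponent
in Lemma~\ref{l:weight} has the right order. Since $t\leq n$, the
exponent of $t$ in the running time of Theorem~\ref{th:main} then
cannot be $o(k)$ either.

\end{document}
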